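\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\g{\mathfrak{g}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}
{\large\sc Orientability, spin structures and cobordism\\
for profinitely isomorphic lattices}
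\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the profinite completion of the fundamental group
determines, among locally symmetric manifolds of higher rank, whether
the manifold is orientable and whether it is spin. The congruence
subgroup property is not assumed. We also show that, even among closed
manifolds of this kind of a fixed dimension, it does not determine the
unoriented cobordism class, the parity of the signature, or the
existence of a $\mathrm{spin}^c$ structure. In particular, the
corresponding theorems of Hughes and Ng on aspherical manifolds with
good fundamental groups do not extend to residually finite fundamental
groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected aspherical smooth manifold with finitely
generated fundamental group $\Gamma$, and let $\hat\Gamma$ be the
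profinite completion of $\Gamma$. An invariant of $M$ is called
\emph{profinite} within a class of manifolds if it takes the same value
on any two members of the class whose groups $\hat\Gamma$ are
isomorphic. Following Serre, $\Gamma$ is called \emph{good} if
$H^*(\hat\Gamma,A) \to H^*(\Gamma,A)$ is bijective for every finite
$\Gamma$-module $A$.

Within the class of closed aspherical manifolds with good fundamental
group the following invariants are profinite.
\begin{enumerate}
\item Orientability.
\item The existence of a spin structure.
\item The existence of a $\mathrm{spin}^c$ structure.
\item The unoriented cobordism class.
\item The signature modulo $8$, for suitable orientations.
\end{enumerate}
For (1) one only has to look at the top cohomology. The statements
(2--5) are recent theorems of Hughes and Ng \cite{HN26}.

This leaves the question of what happens without goodness. The
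classical test case is that of lattices of higher rank. They provide
many non-isomorphic residually finite groups with isomorphic profinite
completions \cite{Aka12}, and they fail to be good whenever they have
the congruence subgroup property \cite{GJZ08}. For these groups
Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS20} proved, assuming
the congruence subgroup property, that the dimension modulo $4$ and the
sign of the Euler characteristic are profinite; see \cite{KK21} and
\cite{KS24} for extensions. They also showed that the Euler
characteristic itself is not profinite. Their examples are non-compact
and of different dimensions, so they have no bearing on (4) and (5).

In this paper we decide the question for all five invariants within the
class of locally symmetric manifolds of higher rank. By this we mean
locally symmetric manifolds of non-compact type and finite volume that
are finitely covered by a product of irreducible ones of rank at least
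two. We show that
\begin{enumerate}
\item Orientability is profinite.
\item The existence of a spin structure is profinite, and so is the
existence of a pin structure of either kind.
\item The existence of a $\mathrm{spin}^c$ structure is not profinite.
\item The unoriented cobordism class is not profinite.
\item The signature modulo $2$ is not profinite.
\end{enumerate}
Statements (1,2) follow from Theorem \ref{thm:main}, according to which
the Stiefel--Whitney classes $w_1(M)$ and $w_2(M)$ come from
$\hat\Gamma$ and are respected by every isomorphism of profinite
completions. This theorem is unconditional, and it allows $\Gamma$ to
meet any component of the isometry group. Statements (3--5) are
witnessed by pairs of closed irreducible manifolds of equal dimension,
namely $36$ for (3) and $48$ for (4,5); see Theorems \ref{thm:spinc}
and \ref{thm:cob}. Hence the invariants (3--5) are not profinite among
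closed aspherical manifolds with residually finite fundamental group.
We do not decide whether (1,2) are profinite in that larger class.

The proof of (1,2) goes as follows. The group $\Gamma$ acts on a
semisimple Lie algebra $\g$ over $\Q$, and the tangent bundle of $M$ is
a maximal positive subbundle of the flat bundle with fiber $\g_\R$,
equipped with the Killing form. By superrigidity, $\hat\Gamma$
determines the orthogonal representation $\g_{\Q_p}$ for every prime
$p$. It does not determine $\g_\R$. To pass from the finite places to
the real place we use the Hasse--Witt class of the representation,
which lies in $H^*(\Gamma,\F_2)\otimes H^*(\Q,\F_2)$. At the real place
this class encodes the Stiefel--Whitney classes of $M$. At a finite
place it comes from $\hat\Gamma$. The reciprocity law for the Brauer
group connects the two in Galois degrees $0$, $1$ and $2$, and this
suffices to recover $w_1(M)$ and $w_2(M)$.

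Two earlier ideas enter here. Applying a product formula to the Killing
form is the method of \cite{KKRS20}, whose result on the dimension
reappears as the degree zero part of our formula. Producing continuous
classes of degree two from an \'etale class of degree four, by means of
Henselian rings of germs, is the method used by Deligne \cite{Del96}
for simply connected groups. We apply it to the full orthogonal group.

The counterexamples are obtained, as in \cite{Aka12} and \cite{KKRS20},
by changing the signatures of a form without changing it at any finite
place. For (4,5) the point is to find a torsion-free lattice of odd
Euler characteristic. The Kummer congruences show that such lattices
exist in $\Sp(4,1)^3$. For (3) we use the metaplectic cover at a dyadic
place, in an argument related to that of \cite{Del78}.

The paper is arranged as follows. In \S\ref{sec:rev} we review
Hasse--Witt classes and the arithmetic structure of lattices of higher
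rank. In \S\ref{sec:rec} we treat the real place (\S\ref{sub:real}) and
the finite places (\S\ref{sub:fin}), prove a statement about arbitrary
integral orthogonal representations (\S\ref{sub:rec}), and apply it to
lattices (\S\ref{sub:main}). In \S\ref{sec:ex} we compute the profinite
completions of a family of lattices (\S\ref{sub:fam}) and then give the
counterexamples (\S\ref{sub:cob} and \S\ref{sub:spinc}).

\section{Review of Hasse--Witt classes and lattices} \label{sec:rev}

Cohomology has coefficients in $\F_2$ unless others are indicated. It
is continuous cohomology for a profinite group, \'etale cohomology for
a (simplicial) scheme, and Galois cohomology for a field. All fields
have characteristic zero, and $(a)\in H^1(k)$ denotes the class of
$a\in k^\times$. A group is of \emph{finite type} if it has a
classifying space with finitely many cells in each dimension.

\subsection{Profinite classes of low degree}

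We write $H^{\leq 2}$ for the quotient ring $H^*/H^{\geq 3}$.

\begin{fct} \label{fct:inj}
For any group $\Gamma$ the ring homomorphism
$H^{\leq 2}(\hat\Gamma)\to H^{\leq 2}(\Gamma)$ is injective.
\end{fct}
\begin{proof}
Degrees $0$ and $1$ are clear. A class of degree $2$ is a profinite
extension of $\hat\Gamma$ by $\F_2$. A splitting over $\Gamma$ extends
to a continuous homomorphism on $\hat\Gamma$, which is a splitting
because the image of $\Gamma$ is dense.
\end{proof}

We will regard $H^{\leq 2}(\hat\Gamma)$ as a subring of
$H^{\leq 2}(\Gamma)$.

\subsection{Hasse--Witt classes} \label{sub:hw}

A quadratic space, or bundle, is a vector space, or vector bundle, of
finite rank with a non-degenerate symmetric bilinear form $b$. The
following classes are the pull-backs of the universal Hasse--Witt
classes of Jardine \cite{Jar89}; see also \cite{CCMT14}.

\begin{fct} \label{fct:hw}
A quadratic bundle $\mathcal{V}$ on a simplicial $\Q$-scheme $Y$ has a
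total Hasse--Witt class $\hw(\mathcal{V})\in H^*(Y)$ with the following
properties.
\begin{enumerate}
\item It depends only on the isometry class of $\mathcal{V}$ and
commutes with pull-back.
\item It takes orthogonal sums to products.
\item In rank one it equals $1+x$, where $x\in H^1(Y)$ is the class of
the double cover $\{v: b(v,v)=1\}$.
\end{enumerate}
\end{fct}

For a simplicial scheme $Y$ over a field $k$ there is a spectral
sequence of $H^*(k)$-modules
\[ E_1^{a,b}=H^b(Y_a)\ \Longrightarrow\ H^{a+b}(Y). \]
The row $E_2^{*,0}$ consists of permanent cycles. Suppose that the
product map $E_2^{*,0}\otimes H^*(k)\to E_2^{*,*}$ is bijective. Then
the spectral sequence degenerates at $E_2$, and the edge map and the
cup product give a ring isomorphism
\begin{equation} \label{eq:kun}
E_2^{*,0}\otimes H^*(k)\longrightarrow H^*(Y),
\end{equation}
natural in $Y$ and $k$.

Let $\Gamma$ be a group of finite type and let $(B\Gamma)_k$ be the
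simplicial scheme with $n$-th term $\coprod_{\Gamma^n}\Spec k$. Here
$E_2^{a,b}=H^a(\Gamma,H^b(k))=H^a(\Gamma)\otimes H^b(k)$, so
\eqref{eq:kun} applies. Let $V$ be a quadratic space over $k$. The
nerve $B\mathbf{O}_V$ of its orthogonal group scheme carries a
tautological quadratic bundle. A representation $\rho:\Gamma\to O(V)$
defines a morphism $(B\Gamma)_k\to B\mathbf{O}_V$, and we denote the
Hasse--Witt class of the pulled-back bundle by
\[ \hw(\rho)\in H^*(\Gamma)\otimes H^*(k). \]
It commutes with extension of the field $k$. Classes of this kind have
been studied, chiefly for Galois representations, in \cite{Fro85},
\cite{Jar94} and \cite{Kah94}.

\subsection{Lattices of higher rank} \label{sub:lat}

Let $X$ be a symmetric space of non-compact type and let
$\mathfrak{s}$ be the Lie algebra of $\Isom(X)$.

\begin{dfn}
A lattice $\Gamma\subset\Isom(X)$ is of \emph{higher rank} if it is
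commensurable with a product of irreducible lattices in factors of rank
at least two. If moreover $\Gamma$ is torsion-free, we call
$\Gamma\backslash X$ a \emph{locally symmetric manifold of higher
rank}.
\end{dfn}

The next statement combines the arithmeticity theorem
\cite[Chapter IX]{Mar91} and the superrigidity theorem
\cite[Chapter VIII, Theorem B]{Mar91}, applied to each irreducible
factor.

\begin{thm}[Margulis] \label{thm:mar}
Let $\Gamma\subset\Isom(X)$ be a lattice of higher rank.
\begin{enumerate}
\item There are a simply connected semisimple $\Q$-group $G$ whose
$\Q$-simple factors have real rank at least two, a surjection
$G(\R)\to\Isom(X)^\circ$ with compact kernel, and an arithmetic
subgroup $\Lambda\subset G(\Q)$ that maps isomorphically onto a
subgroup of finite index in $\Gamma$.
\item If $H$ is a linear algebraic group over a field $k$, then every
homomorphism $\Lambda\to H(k)$ agrees on a subgroup of finite index
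with a homomorphism of $k$-groups $G_k\to H$.
\end{enumerate}
\end{thm}

We identify $\Lambda$ with its image, which we may take to be normal in
$\Gamma$. Since $\Lambda$ is of finite type \cite{BS73}, so is
$\Gamma$. Every subgroup of finite index in $\Lambda$ is Zariski dense
in $G$ by Borel density, and has open closure in each $G(\Q_p)$ by
strong approximation. The Lie algebra $\g$ of $G$ satisfies
$\g_\R=\mathfrak{s}\oplus\mathfrak{c}$, where $\mathfrak{c}$ is the sum
of the compact simple ideals.

\begin{lem} \label{lem:rho}
The adjoint action of $\Lambda$ on $\g$ extends to a homomorphism
$\rho:\Gamma\to\Aut(\g)$. It preserves a $\Z$-lattice in $\g$ and
induces on $\mathfrak{s}$ the adjoint action of
$\Gamma\subset\Isom(X)$.
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma$. By Theorem \ref{thm:mar}(2), conjugation by
$\gamma$ agrees on a subgroup of finite index in $\Lambda$ with a
$\Q$-endomorphism $f_\gamma$ of $G$. It is unique by Zariski density,
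so $\gamma\mapsto f_\gamma$ is an action of $\Gamma$ on $G$ that
extends the action of $\Lambda$ by conjugation. Put
$\rho(\gamma)=df_\gamma$. A $\Lambda$-stable lattice in $\g$ has
finitely many $\Gamma$-translates, and their sum is $\Gamma$-stable.

The automorphism $\Ad(\gamma)^{-1}\rho(\gamma)$ of $\mathfrak{s}$
commutes with the action of $\Lambda$, hence by density with
$\mathrm{ad}(\mathfrak{s})$. As $\mathfrak{s}$ has trivial center, it
is the identity.
\end{proof}

\section{The first two Stiefel--Whitney classes} \label{sec:rec}

Throughout this section $\Gamma$ is a group of finite type.

\subsection{The real place} \label{sub:real}

We have $H^*(\R)=\F_2[t]$ with $t=(-1)$. Let $V$ be a quadratic space
over $\R$ with positive index $s$ and negative index $r$, and let
$\rho:\Gamma\to O(V)$ be a representation. The associated flat bundle
on $B\Gamma$ is the orthogonal sum of a positive definite subbundle
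$E^+$ and a negative definite subbundle $E^-$. These are unique up to
isomorphism and are classified by the map
\begin{equation} \label{eq:class}
B\Gamma\to BO(V)\simeq BO(s)\times BO(r),
\end{equation}
where $O(V)$ carries its Lie group topology.

\begin{lem} \label{lem:real}
In $H^*(\Gamma)[t]$ we have
\[ \hw(\rho)=w(E^+)\cdot\sum_{i=0}^r w_i(E^-)(1+t)^{r-i}. \]
\end{lem}
\begin{proof}
Let $Y$ be a simplicial scheme whose terms are disjoint unions of
varieties over $\R$. The comparison theorem \cite{Cox79} identifies
$H^*(Y)$ with the $\mathrm{Gal}(\C/\R)$-equivariant cohomology of the
simplicial space $Y(\C)$. Restriction to the fixed locus gives a
natural homomorphism
\[ H^*(Y)\to H^*(Y(\R))[t]. \]
For $Y=(B\Gamma)_\R$ it is the inverse of \eqref{eq:kun}. For
$Y=B\mathbf{O}_V$ it sends the class of the tautological bundle to an
element $h\in H^*(BO(V))[t]$. By naturality, $\hw(\rho)$ is the
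pull-back of $h$ along \eqref{eq:class}, for every $\Gamma$ and $\rho$.

Choose an orthogonal basis of $V$, with the $s$ positive vectors listed
first, and apply this to the diagonal subgroup $D=\{\pm1\}^{s+r}$ of
$O(V)$. Let $x_j\in H^1(D)$ be the coordinate characters. By Fact
\ref{fct:hw} the restriction of $h$ to $D$ is
\[ \prod_{j\leq s}(1+x_j)\prod_{j>s}(1+t+x_j), \]
which is the asserted formula for $D$. Since
$H^*(BO(s)\times BO(r))\to H^*(D)$ is injective, the formula holds for
$h$, and hence for $\hw(\rho)$.
\end{proof}

\subsection{The finite places} \label{sub:fin}

We write $C(T,R)$ for the ring of continuous functions from a profinite
set $T$ to a topological ring $R$. The following argument with germs is
taken from \cite{Del96}.

\begin{lem} \label{lem:germ}
For every profinite set $T$ the natural map
\[ C(T,\F_2)\otimes H^*(\Q_p)\to H^*(\Spec C(T,\Q_p)) \]
is bijective.
\end{lem}
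\begin{proof}
Replace $T$ by a variable open and closed subset $U\subset T$. In each
degree both sides turn finite disjoint unions into products, so they
define sheaves on $T$, and it is enough to compare their stalks at a
point $x$. \'Etale cohomology commutes with filtered colimits of rings.
The map on stalks is therefore $H^*(\Q_p)\to H^*(\Spec R_x)$, where
$R_x$ is the ring of germs at $x$ of continuous $\Q_p$-valued
functions.

A germ that does not vanish at $x$ is invertible, so $R_x$ is local
with residue field $\Q_p$. It is Henselian, because a simple root of a
monic polynomial over $\Q_p$ persists and varies continuously under
small changes of the coefficients. Thus restriction to the closed point
is an isomorphism $H^*(\Spec R_x)\to H^*(\Q_p)$, and it is inverse to
the map in question.
\end{proof}

\begin{pro} \label{pro:fin}
Let $V$ be a quadratic space over $\Q_p$. To each continuous
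representation $\sigma:K\to O(V)$ of a profinite group $K$ one can
attach a class
\[ \hw(\sigma)\in H^*(K)\otimes H^*(\Q_p) \]
with the following properties.
\begin{enumerate}
\item It is natural for isomorphisms of triples $(K,V,\sigma)$.
\item Its pull-back along a homomorphism $\iota:\Gamma\to K$ is the
class $\hw(\sigma\circ\iota)$ of \S\ref{sub:hw}.
\end{enumerate}
\end{pro}
\begin{proof}
The nerve of $K$ gives a simplicial scheme $Y$ with
$Y_n=\Spec C(K^n,\Q_p)$. By Lemma \ref{lem:germ} its spectral sequence
has $E_1^{a,b}=C(K^a,\F_2)\otimes H^b(\Q_p)$, with the differential of
the complex of continuous cochains. Therefore \eqref{eq:kun} applies
and yields $H^*(Y)=H^*(K)\otimes H^*(\Q_p)$.

The matrix entries of $\sigma$ are continuous, so
$\sigma^n:K^n\to O(V)^n$ is a point of $\mathbf{O}_V^n$ with values in
$C(K^n,\Q_p)$. These points form a morphism $Y\to B\mathbf{O}_V$. Let
$\hw(\sigma)$ be the class of the pull-back of the tautological bundle.
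Then (1) is clear. Evaluation at the points of $\iota(\Gamma)^n$
defines a morphism $(B\Gamma)_{\Q_p}\to Y$, whose composition with
$Y\to B\mathbf{O}_V$ is the morphism attached to $\sigma\circ\iota$.
This gives (2).
\end{proof}

\subsection{Reciprocity} \label{sub:rec}

Let $V$ be a quadratic space over $\Q$ and let $\rho:\Gamma\to O(V)$ be
a representation that preserves a $\Z$-lattice. For each prime $p$ it
extends to a continuous representation
$\rho_p:\hat\Gamma\to O(V_{\Q_p})$. Let $E^\pm_\rho$ be the bundles
attached to $V_\R$ in \S\ref{sub:real}.

\begin{thm} \label{thm:rec}
The classes $w_1(E^-_\rho)$ and $w_2(E^-_\rho)$ lie in
$H^{\leq2}(\hat\Gamma)$. Let $(\Gamma',V',\rho')$ be a second triple of
this kind and let $\phi:\hat\Gamma\to\hat\Gamma'$ be an isomorphism of
profinite groups. Assume that $\rho_p$ and $\rho'_p\circ\phi$ are
isomorphic as orthogonal representations for every prime $p$. Then
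\[ \phi^*w_i(E^-_{\rho'})=w_i(E^-_\rho),\qquad i=1,2. \]
\end{thm}
\begin{proof}
For a place $v$ of $\Q$ let $\mathrm{inv}_v:H^2(\Q_v)\to\F_2$ be the
local invariant. For $j\in\{0,1,2\}$ define
\[ \ell_{j,v}:H^*(\Q_v)\to\F_2,\qquad
c\mapsto\mathrm{inv}_v\big((-1)^{\cup(2-j)}\cup c_j\big), \]
where $c_j$ is the component of $c$ of degree $j$. Thus
$\ell_{j,\infty}$ extracts the coefficient of $t^j$. For
$c\in H^*(\Q)$, the reciprocity law for the Brauer group says that
almost all $\ell_{j,v}(c)$ vanish and that their sum is zero.

Let $A_{j,v}\in H^{\leq2}(\Gamma)$ be obtained from $\hw(\rho)$ by
restricting to $\Q_v$, applying $1\otimes\ell_{j,v}$, and discarding
the degrees above $2$. Put $A_j=A_{j,\infty}$. Then
\begin{equation} \label{eq:sum}
A_j=\sum_{p}A_{j,p},
\end{equation}
with finitely many non-zero terms. By Proposition \ref{pro:fin}(2), the
element $A_{j,p}$ is the truncation of
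$(1\otimes\ell_{j,p})\hw(\rho_p)$ and so lies in
$H^{\leq2}(\hat\Gamma)$. If $A'_{j,p}$ is its analog for $\rho'$, then
$\phi^*A'_{j,p}=A_{j,p}$ by Proposition \ref{pro:fin}(1). In view of
Fact \ref{fct:inj} we may read \eqref{eq:sum} in the subring
$H^{\leq2}(\hat\Gamma)$, and we obtain
\begin{equation} \label{eq:match}
A_j\in H^{\leq2}(\hat\Gamma),\qquad \phi^*A'_j=A_j,\qquad j=0,1,2.
\end{equation}

It remains to express $u_i=w_i(E^-_\rho)$ in terms of the $A_j$. Write
$u=1+u_1+u_2$ and let $r$ be the rank of $E^-_\rho$. Lemma
\ref{lem:real} gives $A_j=w(E^+_\rho)\sum_i\binom{r-i}{j}u_i$. Modulo
$2$ we have $\binom{r-1}{2}\equiv\binom r2+r-1$ and
$\binom{r-2}{2}\equiv\binom r2+1$. Hence
\begin{align*}
A_0&=w(E^+_\rho)\,u,\\
A_1&=w(E^+_\rho)\,(ru+u_1),\\
A_2&=w(E^+_\rho)\,\big(\tbinom r2u+(r-1)u_1+u_2\big).
\end{align*}
The element $A_0$ has constant term $1$, so it is invertible in
$H^{\leq2}(\hat\Gamma)$. The quotients $B_j=A_j/A_0$ are
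\begin{align*}
B_1&=r+u_1+u_1^2,\\
B_2&=\tbinom r2+(r-1)u_1+\big(u_2+(r-1)u_1^2\big).
\end{align*}
Denoting the component of degree $i$ by a superscript, we find
\[ u_1=B_1^{(1)},\qquad u_2=B_2^{(2)}+B_1^{(1)}B_2^{(1)}. \]
These formulas do not involve $r$, so both assertions follow from
\eqref{eq:match}.
\end{proof}

\begin{rem}
The constant terms of $B_1$ and $B_2$ determine $r$ modulo $4$. For the
Killing form this is the invariance of the dimension modulo $4$ proved
in \cite{KKRS20}.
\end{rem}

\subsection{Orientability and spin structures} \label{sub:main}

\begin{thm} \label{thm:main}
Let $M=\Gamma\backslash X$ and $M'=\Gamma'\backslash X'$ be locally
symmetric manifolds of higher rank. Then $w_1(M)$ and $w_2(M)$ lie in
$H^{\leq2}(\hat\Gamma)$, and every isomorphism of profinite groups
$\phi:\hat\Gamma\to\hat\Gamma'$ satisfies
\[ \phi^*w_1(M')=w_1(M),\qquad \phi^*w_2(M')=w_2(M). \]
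\end{thm}

Let $G,\Lambda,\g,\rho$ and $G',\Lambda',\g',\rho'$ be attached to
$\Gamma$ and $\Gamma'$ as in \S\ref{sub:lat}. We need an equivariant
form of the adelic superrigidity of \cite{KK21}.

\begin{lem} \label{lem:lie}
For each prime $p$ there is an isomorphism of Lie algebras
$\g_{\Q_p}\to\g'_{\Q_p}$ that intertwines $\rho_p$ and
$\rho'_p\circ\phi$.
\end{lem}
\begin{proof}
Let $J$ be the image of
\[ (\rho_p,\rho'_p\circ\phi):\hat\Gamma\to
\Aut(\g_{\Q_p})\times\Aut(\g'_{\Q_p}). \]
It is compact, hence a $p$-adic Lie group. Its Lie algebra
$\mathfrak{j}$ is a subalgebra of $\g_{\Q_p}\oplus\g'_{\Q_p}$ that is
stable under $J$.

By Theorem \ref{thm:mar}(2), the map $\rho'_p\circ\phi$ agrees on a
subgroup $\Lambda_0\subset\Lambda$ of finite index with an algebraic
homomorphism $f$ from $G_{\Q_p}$ to the automorphism group of
$\g'_{\Q_p}$. The closure $U$ of $\Lambda_0$ in $G(\Q_p)$ is compact
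and open. The closure of the image of $\Lambda_0$ in $J$ has finite
index and equals $(\Ad,f)(U)$. Therefore $\mathfrak{j}$ is the graph of
$df$, and it projects isomorphically onto $\g_{\Q_p}$. The same
argument with $\Gamma'$ and $\phi^{-1}$ shows that it projects
isomorphically onto $\g'_{\Q_p}$. So $\mathfrak{j}$ is the graph of an
isomorphism, which is equivariant because $\mathfrak{j}$ is stable
under $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be $\g$ with the negative of its Killing form, and define $V'$
in the same way. Then $\rho$ and $\rho'$ are orthogonal and preserve
lattices. An isomorphism of Lie algebras respects the Killing forms, so
Lemma \ref{lem:lie} verifies the hypothesis of Theorem \ref{thm:rec}.

A point $x\in X$ gives a Cartan decomposition
$\mathfrak{s}=\mathfrak{k}_x\oplus\mathfrak{p}_x$, and evaluation of
Killing fields at $x$ identifies $\mathfrak{p}_x$ with $T_xX$. The form
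of $V_\R$ is negative definite on $\mathfrak{p}_x$ and positive
definite on its orthogonal complement
$\mathfrak{k}_x\oplus\mathfrak{c}$. By Lemma \ref{lem:rho} these
identifications are $\Gamma$-equivariant. Hence $E^-_\rho$ is the
tangent bundle of $M\simeq B\Gamma$, and likewise for $M'$. Now apply
Theorem \ref{thm:rec}.
\end{proof}

\begin{cor}
Among locally symmetric manifolds of higher rank, orientability and the
existence of a spin, $\mathrm{pin}^+$ or $\mathrm{pin}^-$ structure are
profinite.
\end{cor}
\begin{proof}
The four conditions are $w_1=0$; $w_1=w_2=0$; $w_2=0$; and
$w_2+w_1^2=0$. By Fact \ref{fct:inj} they can be tested in
$H^{\leq2}(\hat\Gamma)$.
\end{proof}

\section{Invariants that are not profinite} \label{sec:ex}

In this section $F$ is the maximal real subfield of $\Q(\zeta_{16})$.
It has degree four. The prime $2$ is totally ramified in $F$. The prime
$3$ is inert, because $3$ generates $(\Z/16\Z)^\times/\{\pm1\}$. We
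write $O$ for the ring of integers of $F$ and
$\A=F_\infty\times\A_f$ for its ring of adeles.

\subsection{A family of lattices and their completions} \label{sub:fam}

Let $G^*$ be one of the Chevalley groups $\Sp_{10}$ and $\Spin_9$. Let
$G$ be an $F$-form of $G^*$ that is split at every finite place and
compact at some real place, and for which $G(F_\infty)$ has real rank
at least two. The isomorphisms $G\cong G^*$ at the finite places can be
chosen integral almost everywhere. We use them to identify $G(\A_f)$
with $G^*(\A_f)$, and put
\[ K=\ker\big(G^*(\hat O)\to G^*(O/3O)\big),\qquad
\Gamma_G=G(F)\cap K. \]
Since $3$ is odd and unramified, the component of $K$ at $3$ is
torsion-free, and so is $\Gamma_G$. Since $G$ is anisotropic,
$\Gamma_G$ is cocompact in the connected Lie group $G(F_\infty)$. Let
$M_G$ be the quotient of the symmetric space of $G(F_\infty)$ by
$\Gamma_G$. It is a closed, orientable, irreducible locally symmetric
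manifold of higher rank with fundamental group $\Gamma_G$.

By strong approximation, the completion of $G(F)$ with respect to its
arithmetic subgroups is an extension of $G(\A_f)$ by a profinite group
$C_G$, the congruence kernel, and $\hat\Gamma_G$ is the preimage of $K$
in this extension. For a finite set $S$ of places let $\A^S$ denote the
adeles away from $S$, and let
\[ \mathcal{M}(S)=\ker\big(H^2(G(\A^S),\R/\Z)\to H^2(G(F),\R/\Z)\big) \]
be the metaplectic kernel. For locally compact groups we use measurable
cohomology, so that $H^2$ classifies topological central extensions. We
need the following known results.

\begin{fct} \label{fct:csp}
Let $G$ be as above.
\begin{enumerate}
\item The group $C_G$ is central, and pushing out the above extension
gives an isomorphism
$\Hom(C_G,\R/\Z)\to\mathcal{M}(\{v\mid\infty\})$.
\item The group $\mathcal{M}(\varnothing)$ has order two. The group
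$\mathcal{M}(\{v\})$ is trivial if $v$ is finite, or if $v$ is real and
$G(F_v)$ is not simply connected.
\item For finite $v$ the group $H^2(G^*(F_v),\R/\Z)$ is cyclic. A class
in $H^2(G^*(\A_f),\R/\Z)$ is determined by its restrictions to the
groups $G^*(F_v)$.
\end{enumerate}
\end{fct}

Part (1) is due to Kneser \cite{Kne79} in type $B_4$ and to Rapinchuk
and Tomanov in type $C_5$; see \cite{Tom89}, \cite[Chapter 9]{PlR94}
and the survey \cite{PR10}. Part (2) is the main theorem of
\cite{PR96}, together with the existence of the metaplectic extension
\cite{Del96}, \cite{Pra04}. For (3) see \cite{Moo68}, \cite{Mat69} and
\cite[\S2]{PRag83}.

Let $\xi$ be the non-zero element of $\mathcal{M}(\varnothing)$, and
let $\xi_v$, $\xi_\infty$ and $\xi_f$ be its restrictions to $G(F_v)$,
$G(F_\infty)$ and $G(\A_f)$. The group $G(\A_f)$ has no non-trivial
continuous characters and $2\xi_f=0$. So $\xi_f$ comes from a double
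cover of $G(\A_f)$, which is unique up to isomorphism. Let $\tilde K$
be the preimage of $K$ in this cover.

\begin{lem} \label{lem:compl}
\begin{enumerate}
\item The class $\xi_v$ vanishes if and only if $v$ is real and
$G(F_v)$ is simply connected.
\item Up to isomorphism, $\tilde K$ depends only on $G^*$.
\item If $G(F_\infty)$ is simply connected, then
$\hat\Gamma_G\cong\tilde K$. Otherwise $\hat\Gamma_G=K$.
\end{enumerate}
\end{lem}
\begin{proof}
All the groups $G(F_v)$ are perfect. Hence $H^2(G(\A),\R/\Z)$ is the
direct sum of $H^2(G(\A^S),\R/\Z)$ and the groups $H^2(G(F_v),\R/\Z)$
for $v\in S$. It follows that $\mathcal{M}(S)$ has order two if
$\xi_v=0$ for all $v\in S$, and is trivial otherwise. For real $v$ we
have $H^2(G(F_v),\R/\Z)=\Hom(\pi_1G(F_v),\R/\Z)$. Now Fact
\ref{fct:csp}(2) implies (1).

By (1) and Fact \ref{fct:csp}(3), $\xi_f$ is the unique class whose
restriction to each $G^*(F_v)$ is the element of order two. This proves
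(2).

If $G(F_\infty)$ is simply connected, then
$\mathcal{M}(\{v\mid\infty\})=\{0,\xi_f\}$. By Fact \ref{fct:csp}(1)
the group $C_G$ has order two, and the extension is the double cover
attached to $\xi_f$. Otherwise $\mathcal{M}(\{v\mid\infty\})$ and $C_G$
are trivial. This proves (3).
\end{proof}

\subsection{Cobordism and the signature} \label{sub:cob}

Let $D$ be the quaternion algebra over $F$ that is ramified exactly at
the four real places. Given integers $0\leq r_v\leq5$ for $v\mid\infty$,
weak approximation provides a diagonal hermitian form on $D^5$ with
negative index $r_v$ at $v$. Its unitary group is a form of $\Sp_{10}$.
It is split at the finite places, and its group of points at a real
place $v$ is $\Sp(5-r_v,r_v)$. Let $G_1$ and $G_2$ be the groups
obtained from $(r_v)=(1,1,1,0)$ and $(r_v)=(2,2,0,0)$, so that
\[ G_1(F_\infty)=\Sp(4,1)^3\times\Sp(5),\qquad
G_2(F_\infty)=\Sp(3,2)^2\times\Sp(5)^2. \]

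\begin{thm} \label{thm:cob}
The manifolds $M_{G_1}$ and $M_{G_2}$ are closed spin manifolds of
dimension $48$ whose fundamental groups have isomorphic profinite
completions. The Euler characteristic and the signature are odd for
$M_{G_1}$ and even for $M_{G_2}$. In particular, the two manifolds are
not cobordant as unoriented manifolds.
\end{thm}

\begin{lem} \label{lem:zeta}
For every even $m\geq2$ the rational number
\[ z_m=2^{-4}(81^m-1)\,\zeta_F(1-m) \]
is a $2$-adic unit.
\end{lem}
\begin{proof}
Let $\psi$ be one of the four even Dirichlet characters modulo $16$,
with values viewed in $\Z_2[i]$, and let $L^*(s,\psi)$ be its
$L$-function without the Euler factor at $2$. Put
$\beta(x)=\{x\}-\frac12$, where $\{x\}$ is the fractional part. The
regularized Bernoulli measure on $\Z_2^\times$ is given by
\[ \mu(a+2^n\Z_2)=\beta(a/2^n)-3\beta(a'/2^n),\qquad
3a'\equiv a \bmod 2^n. \]
It takes integral values and satisfies
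\begin{equation} \label{eq:int}
\int_{\Z_2^\times}\psi(x)x^{m-1}\,d\mu
=-(1-\psi(3)3^m)\,L^*(1-m,\psi),
\end{equation}
see \cite[Chapter 2, \S2]{Lan90}. Both $\mu$ and the integrand change
sign under $x\mapsto-x$. So the integral is twice the integral over
$1+4\Z_2$. The integrand is congruent to $1$ modulo the maximal ideal
of $\Z_2[i]$, and
\[ \mu(1+4\Z_2)=\beta(1/4)-3\beta(3/4)=-1. \]
Hence \eqref{eq:int} is twice a unit. Now take the product over the
four characters. As $\psi(3)$ runs over the fourth roots of unity, we
have $\prod_\psi(1-\psi(3)3^m)=1-81^m$. Moreover
$\prod_\psi L^*(1-m,\psi)=(1-2^{m-1})\zeta_F(1-m)$, and $1-2^{m-1}$ is
odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cob}]
The symmetric space of $\Sp(5-r,r)$ has dimension $4r(5-r)$, so the two
dimensions are $3\cdot16$ and $2\cdot24$. The maximal compact subgroup
$\Sp(5-r)\times\Sp(r)$ is simply connected. Hence both manifolds are
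spin, and Lemma \ref{lem:compl} gives
$\hat\Gamma_{G_1}\cong\tilde K\cong\hat\Gamma_{G_2}$.

Let $G$ be one of the two groups. Give $G(F_\infty)$ the
Euler--Poincar\'e measure, for which the covolume of a torsion-free
cocompact lattice is its Euler characteristic. Give $G(\A_f)$ the Haar
measure for which $\Sp_{10}(\hat O)$ has volume one. The Tamagawa
number of $G$ is one, so the mass formula \cite[Theorem 9.9]{Gro97}
reads
\[ \mathrm{vol}\big(G(F)\backslash G(\A)\big)
=\prod_{v\mid\infty}2^{-5}\binom{5}{r_v}\cdot
\prod_{k=1}^5\zeta_F(1-2k). \]
Here $\binom{5}{r_v}$ is the index of the Weyl group of the maximal
compact subgroup of $G(F_v)$ in the Weyl group of $G$. By strong
approximation, $\chi(M_G)$ is this volume multiplied by
\[ [\Sp_{10}(\hat O):K]=|\Sp_{10}(\F_{81})|
=81^{25}\prod_{k=1}^5(81^{2k}-1). \]
With $z=81^{25}z_2z_4z_6z_8z_{10}$ we obtain
\[ \chi(M_{G_1})=5^3z,\qquad \chi(M_{G_2})=10^2z. \]
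By Lemma \ref{lem:zeta} the number $z$ is a $2$-adic unit. So the first
of these integers is odd and the second is even.

By Poincar\'e duality, the signature of a closed oriented manifold of
dimension $48$ has the parity of the middle Betti number, which is the
parity of the Euler characteristic. Finally, the Euler characteristic
modulo $2$ is the top Stiefel--Whitney number, and thus an invariant of
unoriented cobordism.
\end{proof}

\subsection{$\mathrm{Spin}^c$ structures} \label{sub:spinc}

We consider quadratic forms of dimension nine over $F$ that are
isometric to the sum of nine squares at every finite place. They are
split at these places, because the sum of eight squares is hyperbolic
over every $\Q_p$. By the existence theorem for forms with prescribed
localizations \cite[72:1]{OM63}, there is such a form with negative
indices $r_v$ at the real places whenever all $r_v$ are even and
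$\prod_v(-1)^{r_v(r_v-1)/2}=1$. Both conditions hold for
$(r_v)=(2,2,8,0)$ and for $(r_v)=(6,6,0,0)$. Let $G_3$ and $G_4$ be the
spin groups of these two forms, so that
\begin{align*}
G_3(F_\infty)&=\Spin(7,2)^2\times\Spin(1,8)\times\Spin(9),\\
G_4(F_\infty)&=\Spin(3,6)^2\times\Spin(9)^2.
\end{align*}

\begin{thm} \label{thm:spinc}
The manifolds $M_{G_3}$ and $M_{G_4}$ are closed orientable manifolds
of dimension $36$ whose fundamental groups have isomorphic profinite
completions. The first admits a $\mathrm{spin}^c$ structure and the
second does not.
\end{thm}

\begin{lem} \label{lem:comm}
For $G^*=\Spin_9$ the non-trivial element of the kernel of
$\tilde K\to K$ is a commutator in $\tilde K$.
\end{lem}
\begin{proof}
Let $v$ be the dyadic place of $F$. The group $K$ contains $G^*(O_v)$.
By Lemma \ref{lem:compl}(1), the cover restricts to the non-trivial
double cover of $G^*(F_v)$. Let $\alpha,\alpha'$ be adjacent long
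simple roots. In that cover the commutator of lifts of $\alpha^\vee(a)$
and $\alpha'^\vee(b)$ is the Hilbert symbol $(a,b)_v$, see
\cite[\S5]{Mat69}. This symbol is a non-degenerate pairing on
$F_v^\times/F_v^{\times2}$, which has dimension six over $\F_2$. The
units form a subspace of dimension five, which cannot be totally
isotropic. So there are $a,b\in O_v^\times$ with $(a,b)_v=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spinc}]
The dimensions are $14+14+8$ and $18+18$. The fundamental groups of
$\Spin(7,2)$ and $\Spin(3,6)$ are $\Z$ and $\Z/2\Z$. Hence Lemma
\ref{lem:compl} gives $\hat\Gamma_{G_3}=K=\hat\Gamma_{G_4}$.

The tangent bundle of each manifold is a direct sum of oriented bundles
$T_v$, one for each non-compact factor. For a factor $\Spin(7,2)$ the
symmetric space is hermitian, so $T_v$ is a complex bundle. For the
simply connected factor $\Spin(1,8)$ the bundle $T_v$ is spin. Thus
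$M_{G_3}$ admits a $\mathrm{spin}^c$ structure.

From now on let $G=G_4$, $\Gamma=\Gamma_G$ and $M=M_G$. Let $v$ be one
of the two places with $G(F_v)=\Spin(3,6)$. The maximal compact
subgroup is $(\Spin(3)\times\Spin(6))/\{\pm1\}$, and the generator of
its fundamental group maps to the generators of both
$\pi_1\mathrm{SO}(3)$ and $\pi_1\mathrm{SO}(6)$. Under the isotropy
representation $\R^3\otimes\R^6$ it therefore maps to $6+3$ times the
generator of $\pi_1\mathrm{SO}(18)$, which is non-trivial. It follows
that $w_2(T_v)\in H^2(\Gamma)$ is the class of the pull-back to
$\Gamma$ of the universal cover of $G(F_v)$. By Lemma
\ref{lem:compl}(1), the image of $w_2(M)$ in $H^2(\Gamma,\R/\Z)$ is
thus $\xi_\infty|_\Gamma$. Since $\xi$ has order two and vanishes on
$G(F)$, this image equals $\xi_f|_\Gamma$.

In degrees below the real rank, which is six, the real cohomology of
the irreducible cocompact lattice $\Gamma$ agrees with that of the
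compact dual symmetric space \cite[Chapter VII, \S4]{BW00}. The compact
dual is the square of the Grassmannian of oriented $3$-planes in
$\R^9$. It is simply connected with finite $\pi_2$. Hence
\[ H^1(\Gamma,\R)=H^2(\Gamma,\R)=0. \]

Suppose that $M$ admits a $\mathrm{spin}^c$ structure, so that $w_2(M)$
is the reduction of a class $c\in H^2(\Gamma,\Z)$. Then the image of
$w_2(M)$ in $H^2(\Gamma,\R/\Z)$ is also the image of
$c/2\in H^2(\Gamma,\R)=0$. So $\xi_f|_\Gamma=0$. This means that the
preimage $\tilde\Gamma$ of $\Gamma$ in $\tilde K$ has a character
$\eta:\tilde\Gamma\to\R/\Z$ that is non-trivial on the kernel of
$\tilde K\to K$. The image of $\eta$ is finite, because $\tilde\Gamma$
is finitely generated and $H^1(\Gamma,\R)=0$. Since $\hat\Gamma=K$, the
profinite completion of $\tilde\Gamma$ is $\tilde K$. So $\eta$ extends
to a character of $\tilde K$, which contradicts Lemma \ref{lem:comm}.
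\end{proof}

\end{document}
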